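\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Pac}{P_{\mathrm{ac}}(H)}
\newcommand{\Uc}{U_{\cos}}
\newcommand{\Us}{U_{\sin}}
\DeclareMathOperator{\im}{Im}

\title[Sharp decay for the two-dimensional beam equation]
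{Sharp decay estimates for the two-dimensional beam equation with potentials of optimal decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the long-time decay of the beam equation
$\partial_t^2u+(\Delta^2+V)u=0$ on $\R^2$ for every real potential with
$|V(x)|\lesssim\jb x^{-\mu}$, $\mu>4$. Nothing is assumed about the spectrum of
$H=\Delta^2+V$; in particular, embedded eigenvalues are allowed. The solutions of
$H\phi=0$ divide the potentials into four types. For each type we prove matching
upper and lower bounds for $\cos(t\sqrt H)\Pac$ and
$(t\sqrt H)^{-1}\sin(t\sqrt H)\Pac$, from $L^1$ to $L^\infty$ and between
logarithmically weighted spaces. The classification is false for $\mu=4$.

The earlier estimates of Chen, Cheng, Wan and Yao require $\mu>11$, $14$, $18$
or $22$ and the absence of positive eigenvalues. Two of their rates improve by a
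logarithm. We also settle the case of a zero eigenvalue accompanied by a $p$-wave
resonance, where a second mechanism for logarithmic loss appears.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
We study the long-time behavior of the beam (or plate) equation
\[
\partial_t^2u+\Delta^2u+V(x)u=0,\qquad u(0,x)=f(x),\quad \partial_tu(0,x)=g(x),
\qquad x\in\R^2,
\]
where $V$ is real and $|V(x)|\lesssim\jb x^{-\mu}$. Put $H=\Delta^2+V$.
Eigenfunctions of $H$ give solutions that do not decay. The dispersive part of
the solution is $\Uc(t)f+t\,\Us(t)g$, where
\[
\Uc(t)=\cos(t\sqrt H)\Pac,\qquad \Us(t)=\frac{\sin(t\sqrt H)}{t\sqrt H}\Pac .
\]
For $V=0$ both operators have $L^1\to L^\infty$ norm comparable to $|t|^{-1}$.

With a potential, the rate depends on the solutions of $H\phi=0$. Chen, Cheng,
Wan and Yao \cite{CCWY} proved bounds of order $|t|^{-1}$,
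$|t|^{-1}(\log|t|)^2$ and $(\log|t|)^{-1}$ in the various zero-energy
configurations, together with weighted refinements. They assume that $H$ has no
positive eigenvalue and that $\mu$ exceeds $11$, $14$, $18$ or $22$, depending on
the configuration, and they note that these exponents may not be optimal.
Several of their estimates have no matching lower bound. In particular, their
results do not determine the rate when a zero eigenvalue is accompanied by a
$p$-wave resonance but by no $d$-wave resonance.

Since $|x|^{-4}$ scales like $\Delta^2$, the natural range is $\mu>4$. We find
the exact order of both propagators, with and without weights, for every
potential in this range. We also show that the range cannot be enlarged.

\subsection{Some notations}
\begin{itemize}
\item $a\lesssim b$ means $a\le Cb$, where $C$ may depend on $V$. We write
$a\sim b$ if $a\lesssim b\lesssim a$.
\item $\jb x=1+|x|$, $\langle f,g\rangle=\int f\bar g$, and
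$\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. Also $L^{2,s}=\jb x^{-s}L^2$ and
$W_{-s}=\bigcap_{s'>s}L^{2,-s'}$.
\item $\omega(x)=\log(2+|x|)$, $L^1_\omega=\omega^{-1}L^1$ and
$L^\infty_{-\omega}=\omega L^\infty$.
\item The measure $d\theta$ on $\mathbb S^1$ has mass one. The inner product and
norm of $L^2(\mathbb S^1)$ are $(\cdot,\cdot)$ and $\|\cdot\|$. We put
$h_m(\theta)=(\theta_1+i\theta_2)^m$ for $m\in\mathbb Z$.
\item $\chi$ is a smooth radial cutoff with $\chi(p)=1$ for $|p|\le\frac12$ and
$\chi(p)=0$ for $|p|\ge1$.
\item The energy is $\lambda^4$. For small $\lambda>0$ we write
$\ell=\log(1/\lambda)$.
\end{itemize}

\subsection{Main results}
As in \cite{CCWY}, let
\[
\cE=\{\phi\in W_{-1}: H\phi=0\},\qquad \cE_1=\cE\cap W_0,\qquad \cE_2=\cE\cap L^2 .
\]
Elements of $\cE\setminus\cE_1$ are called $p$-wave resonances, and elements of
$\cE_1\setminus\cE_2$ are called $d$-wave resonances. For $\mu>4$ we shall see
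that every $\phi\in\cE$ is continuous and $O(\omega(x))$. Consider the following
two conditions.
\begin{itemize}
\item[(a)] $\cE$ contains an unbounded function, and also a function that tends
to $1$ at infinity.
\item[(b)] There are a bounded $\phi\in\cE$ and a $\psi\in\cE_2$ such that
$\int_{|x|<R}\phi\bar\psi\,dx$ is unbounded as $R\to\infty$.
\end{itemize}

\begin{definition}
The operator $H$ is of
\begin{itemize}
\item \emph{type} I if every bounded $\phi\in\cE$ is $o(|x|^{-2})$ at infinity;
\item \emph{type} IV if it has a $d$-wave resonance;
\item \emph{type} III if it has no $d$-wave resonance and (a) or (b) holds;
\item \emph{type} II in all other cases.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:main}
Let $V$ be real with $|V(x)|\lesssim\jb x^{-\mu}$ for some $\mu>4$. For all
sufficiently large $|t|$, the norms of $\Uc(t)$ and $\Us(t)$ are bounded above
and below by positive multiples of the following functions, where $L=\log|t|$.
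\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{|c|c|c|c|c|}
\hline
&\multicolumn{2}{c|}{L^1\to L^\infty}&\multicolumn{2}{c|}{L^1_\omega\to L^\infty_{-\omega}}\\
\cline{2-5}
\text{\rm Type}&\Uc(t)&\Us(t)&\Uc(t)&\Us(t)\\ \hline
\mathrm I&|t|^{-1}&|t|^{-1}&|t|^{-1}L^{-1}&|t|^{-1}L^{-2}\\ \hline
\mathrm{II}&|t|^{-1}&|t|^{-1}&|t|^{-1}L^{-1}&|t|^{-1}\\ \hline
\mathrm{III}&|t|^{-1}L&|t|^{-1}L^2&|t|^{-1}L&|t|^{-1}L^2\\ \hline
\mathrm{IV}&L^{-1}&L^{-1}&L^{-1}&L^{-1}\\ \hline
\end{array}
\]
\end{theorem}

\begin{remark}
The theorem contains the long-time estimates of the four main theorems of
\cite{CCWY}. The dictionary follows from Proposition~\ref{prop:states}.
\begin{itemize}
\item If zero is regular or a first-kind resonance, then $\cE=\{0\}$ and $H$ is
of type I. The weighted sine bound $(|t|\log|t|)^{-1}$ of \cite{CCWY} improves to
the exact rate $|t|^{-1}(\log|t|)^{-2}$.
\item For a second-kind resonance, (a) is the condition $\tau\not\equiv0$,
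$\ker\mathfrak M_2\ne\{0\}$ of \cite{CCWY}. Under it, the unweighted cosine bound
$|t|^{-1}(\log|t|)^2$ improves to the exact rate $|t|^{-1}\log|t|$.
\item If $\cE=\cE_2$, then type I corresponds to the isotropy condition on
fourth moments in \cite{CCWY}, and type II to its failure.
\item For an eigenvalue with a $p$-wave and no $d$-wave, \cite{CCWY} gives the
upper bound $|t|^{-1}(\log|t|)^2$. A logarithmic loss occurs exactly when (a) or
(b) holds. Condition (b) has no counterpart in \cite{CCWY}.
\end{itemize}
\end{remark}

The next theorem shows that no case is empty and that the exponent $4$ is optimal.

\begin{theorem}\label{thm:examples}
\leavevmode
\begin{itemize}
\item[(i)] Each of the four types occurs for a radial $V\in C_c^\infty(\R^2)$.
There is such a $V$ of type {\rm III} satisfying {\rm(a)}, and one of type
{\rm III} satisfying {\rm(b)} but not {\rm(a)}.
\item[(ii)] For each $\nu\in(0,1)$ there are a smooth radial $V$ with
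$|V(x)|\lesssim\jb x^{-4}$ and a function $g\in C_c^\infty$ such that
$\cE_1=\{0\}$ and
\[
\limsup_{t\to\infty}t^{1-\nu}|\langle \Uc(t)g,g\rangle|>0,\qquad
\limsup_{t\to\infty}t^{1-\nu}|\langle \Us(t)g,g\rangle|>0 .
\]
Hence Theorem~\ref{thm:main} is false for $\mu=4$.
\end{itemize}
\end{theorem}

Part (ii) concerns the classification as a whole. We make no claim about the case
$\mu=4$, $\cE=\{0\}$.

\subsection{Further background}

\subsubsection{Zero-energy obstructions}
For $-\Delta+V$ on $\R^2$, dispersive estimates are due to Schlag \cite{Sch} in
the regular case. Erdo\u gan and Green treated zero-energy obstructions
\cite{EG1} and logarithmic weights \cite{EG2}. These works rest on the inversion
scheme of Jensen and Nenciu \cite{JN}. Li, Soffer and Yao \cite{LSY} classified
the obstructions for $\Delta^2+V$ on $\R^2$. The beam equation in dimensions one
and three is studied in \cite{CWY,CLSY}.

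\subsubsection{Decay of the potential}
Two papers later than \cite{CCWY} concern the same operator. Wan and Yao
\cite{WY} estimate $e^{-itH}\Pac$ when $\mu>11$, $14$ or $18$. Cheng, Soffer, Wu
and Yao \cite{CSWY} prove $L^p$ bounds for the wave operators, for certain
$1<p<\infty$; in our setting they need $\mu>12$ or more. Both exclude positive
eigenvalues. When zero is regular, potentials at or near the critical scaling
were handled by Erdo\u gan, Goldberg and Green \cite{EGG} for $(-\Delta)^m+V$ in
dimensions $2m<n<4m$, and by Beceanu \cite{Be} for the planar wave equation.

\subsubsection{Embedded eigenvalues}
The operator $\Delta^2+V$ can have positive eigenvalues even for
$V\in C_c^\infty$ \cite{FSWY}. We deal with them by adding the eigenprojection to
$H$. This device is due to Agmon, Herbst and Skibsted \cite{AHS}; see \cite{FSY}
for its use in local decay estimates for $\Delta^2+V$.

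\subsection{The ideas of the proof}
We must invert the Birman--Schwinger operator $M(\lambda)$ as $\lambda\to0$. From
\cite{CCWY} we take the plan of splitting $L^2$ by vanishing moments and rescaling
each piece by a power of $\lambda$. The large values of $\mu$ there come from
expanding the free resolvent kernel to high order. We avoid this expansion in
three steps.

First, a solution of $H\phi=0$ for which $V\phi$ has more vanishing moments also
decays faster. For $\mu>4$ this gain is just enough for the next moment of $V\phi$
to exist. Each rescaled entry of $M(\lambda)$ is then a one-dimensional Cauchy
integral that depends, to leading order, only on quantities that exist. The result
is a model operator, affine in $\ell$, plus an error of order $\lambda^\delta$.

Second, the inverse of the model operator is rational in $\ell$. We find its growth
from the positivity of its imaginary part and a few linear equations, without
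computing it. This treats all zero-energy configurations together and leads to
(a) and (b).

Third, we write the spectral density as a product of generalized eigenfunctions.
The pole caused by a zero eigenvalue then never appears. We also use only
$1+\delta$ derivatives in $\lambda$, which the decay of $V$ permits.

\section{Resolvent expansions}\label{sec:res}
In this section we state the low-energy expansion and four lemmas. Their proofs
are in Sections~\ref{sec:zero}--\ref{sec:lemmas}. For $V=0$, $H$ is of type II and
Theorem~\ref{thm:main} is \cite[Proposition 3.1]{CCWY}. So we assume
$V\not\equiv0$, and we fix $0<\delta<\frac1{10}\min\{1,\mu-4\}$.

\subsection{Free resolvent and spectral density}
Let $R_0=(\Delta^2-\lambda^4-i0)^{-1}$. Its kernel is
$\lambda^{-2}F(\lambda(x-y))$, where
\[
F(p)=\frac i8H_0^{(1)}(|p|)-\frac1{4\pi}K_0(|p|),\qquad \im F(p)=\frac18J_0(|p|).
\]
Let $G(x)=\frac1{8\pi}|x|^2\log|x|$, the fundamental solution of $\Delta^2$. Near
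$p=0$ we have $F-G=F_1+F_2|p|^6\log|p|$ with $F_1,F_2$ smooth.

Write $V=Uv^2$ with $v=|V|^{1/2}$ and $U=\pm1$, and put $M(\lambda)=U+vR_0v$. Where
$M(\lambda)$ is invertible, the boundary values $R_V^\pm$ of the resolvent of $H$ at
$\lambda^4$ exist, and
\begin{equation}\label{eq:RV}
R_V^+=R_0-R_0vM(\lambda)^{-1}vR_0 .
\end{equation}
We normalize the spectral density as $E(\lambda)=-4i\lambda^2(R_V^+-R_V^-)$. For
$V=0$ its kernel is $J_0(\lambda|x-y|)$. We shall see that $E$ extends
continuously across the positive eigenvalues. By Stone's formula, the kernels of
$2\pi\Uc(t)$ and $2\pi\Us(t)$ are $\cC[E]$ and $\cS[E]$, where
\[
\cC[a]=\int_0^\infty\cos(t\lambda^2)\,a(\lambda)\,\lambda\,d\lambda,\qquad
\cS[a]=\int_0^\infty\frac{\sin(t\lambda^2)}{t\lambda^2}\,a(\lambda)\,\lambda\,d\lambda .
\]
These integrals are understood as sums of dyadic pieces. The corresponding
operators converge strongly on $L^2$, so uniform bounds for the partial sums pass
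to the kernels. Both propagators are even in $t$, and we take $t$ large and positive.

\subsubsection*{Symbols}
For a function $a(\lambda)$ with values in a Banach space, put
\[
[a]_\lambda=\|s\mapsto a(\lambda s)\|_{C^{1,\delta}([1/2,2])},
\]
and write $a=\cO(\fm)$ if $[a]_\lambda\lesssim\fm(\lambda)$. We use the standard
product estimate
\begin{equation}\label{eq:tame}
[ab]_\lambda\lesssim[a]_\lambda\sup\|b\|+[b]_\lambda\sup\|a\|,
\end{equation}
with suprema over $[\lambda/2,2\lambda]$. Also, if $A\ge1$ and
$\|(\lambda\partial_\lambda)^ja\|\le BA^j$ on that interval for $j\le2$, then
interpolation gives $[a]_\lambda\lesssim BA^{1+\delta}$.

We write $\cW(\fm)$ for a function of the form
\[
\sum_\pm e^{\pm i\lambda|x|}a_\pm(\lambda,x),\qquad
[a_\pm(\cdot,x)]_\lambda\lesssim\fm\,\jb{\lambda x}^{-1/2}.
\]
Where $\lambda|x|\lesssim1$ this is the same as $\cO(\fm)$. Similarly,
$\cW_2(\fm)$ is a sum of terms $e^{i\lambda(\pm|x|\pm|y|)}a(\lambda,x,y)$ with
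$[a]_\lambda\lesssim\fm\jb{\lambda x}^{-1/2}\jb{\lambda y}^{-1/2}$. Finally,
$\cW_{\log}$ is the class of functions $b+\cW(1)$ such that
\begin{equation}\label{eq:Wlog}
b(\lambda,x)=0\ \text{ for }\lambda|x|\ge32,\qquad |b|\lesssim\ell,\qquad
\lambda\partial_\lambda b=\cO(1),
\end{equation}
uniformly in $x$. These functions are $\cW(\ell)$.

\subsubsection*{Sources}
For $0\le k\le4$, we call $f$ a \emph{source of order $k$} if its moments of order
less than $k$ vanish and
\[
\|f\|_{(k)}:=\big\|\jb x^{\max\{k,1\}+1+2\delta}f\big\|_{L^2}<\infty .
\]
Its \emph{leading polynomial} is $P_f(\xi)=\frac1{k!}\int(-iz\cdot\xi)^kf(z)\,dz$.
We often restrict it to $\mathbb S^1$, and we write $D=-i\nabla$. If $\rho\in L^2$,
then $v\rho$ is a source of order $0$, and of order $1$ when $\rho\perp v$.

\subsection{Asymptotic expansion of the spectral density near zero}

\begin{proposition}\label{prop:states}
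The space $\cE$ is finite dimensional, and its elements are continuous and
$O(\omega(x))$. For $\phi$ in $\cE$, $\cE_1$, $\cE_2$, the function $V\phi$ is a
source of order $k=2,3,4$ respectively. Denote its leading polynomial by
$P_k(\phi)$, and put $\sigma(\phi)=(P_2(\phi),1)$.
\begin{itemize}
\item[(i)] $\phi\in\cE$ is bounded if and only if $\sigma(\phi)=0$. It has a finite
limit at infinity if and only if $P_2(\phi)=0$. It lies in $\cE_1$ if and only if it
tends to $0$.
\item[(ii)] $\phi\in\cE_1$ lies in $\cE_2$ if and only if $P_3(\phi)=0$.
\item[(iii)] $\psi\in\cE_2$ is $o(|x|^{-2})$ if and only if $P_4(\psi)$ is constant
on $\mathbb S^1$.
\item[(iv)] There is a constant $c\ne0$ such that, for bounded $\phi\in\cE$ and
$\psi\in\cE_2$,
\[
\int_{|x|<R}\phi\bar\psi\,dx=c\,(P_2(\phi),P_4(\psi))\log R+O(1).
\]
\end{itemize}
\end{proposition}

Put $j_m(\lambda,x)=\int e^{i\lambda x\cdot\theta}h_m(\theta)\,d\theta$. This is
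$J_m(\lambda|x|)$ times a unimodular angular factor, so $j_m=\cW(1)$. By Parseval's
identity,
\begin{equation}\label{eq:E0}
E_0:=J_0(\lambda|x-y|)-\sum_{|m|\le4}j_m(\lambda,x)\overline{j_m(\lambda,y)}
=\sum_{|m|\ge5}j_m(\lambda,x)\overline{j_m(\lambda,y)}.
\end{equation}

\begin{theorem}\label{thm:density}
Let $\mathbf d=1$ for type {\rm IV} and $\mathbf d=0$ otherwise. For all small
$\lambda>0$ the operator $M(\lambda)$ is invertible, and
\begin{gather}
E(\lambda,x,y)=E_0+\sum_{|m|\le4}\Psi_m(\lambda,x)\overline{\Psi_m(\lambda,y)}
+\cW_2(\lambda^{\delta/2-2\mathbf d}),\label{eq:global}\\
\Psi_m(\lambda,x)=\Phi_m(\lambda,x)+\cO(\lambda^\delta\ell\jb x^2),\qquad
\Phi_m(\lambda,\cdot)\in\cE.\label{eq:PsiPhi}
\end{gather}
The functions $\Psi_m$ and the $\cE$-valued functions $\Phi_m$ satisfy
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|}\hline
\text{\rm Type}&\Psi_m&\Phi_m\\ \hline
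\mathrm I&\cW(1)&\cO(\ell^{-1})\\ \hline
\mathrm{II}&\cW(1)&\phi_m+\cO(\ell^{-1})\\ \hline
\mathrm{III}&\cW_{\log}&\ell\phi_m+\tilde\phi_m+\cO(\ell^{-1})\\ \hline
\mathrm{IV}&\cW((\lambda\ell)^{-1})&(\lambda\ell)^{-1}\big(\phi_m+\cO(\ell^{-1})\big)\\ \hline
\end{array}
\]
Here $\phi_m,\tilde\phi_m\in\cE$ do not depend on $\lambda$, and the $\phi_m$ are
not all zero.
\end{theorem}

We fix $\lambda_0>0$ so small that this holds for $\lambda\le4\lambda_0$, and put
$\chi_0(\lambda)=\chi(\lambda/\lambda_0)$. Since
$j_m=(h_m,1)+\cO(\lambda\jb x^2)$ and $E_0=\cO(\lambda\jb x^2\jb y^2)$, the theorem
gives
\begin{equation}\label{eq:local}
E(\lambda,x,y)=\sum_{|m|\le4}\Phi_m(\lambda,x)\overline{\Phi_m(\lambda,y)}
+\cO\big(\lambda^{\delta/2-2\mathbf d}\jb x^2\jb y^2\big).
\end{equation}

\subsection{Four fundamental lemmas}
The first lemma replaces the expansion of the free resolvent. Let $f$ and $g$ be
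sources of orders $k$ and $k'$. Put $n=k+k'$,
$A(s)=(\hat f(s\,\cdot),\hat g(s\,\cdot))$ and $A_0=(P_f,P_g)$. By parity, $A_0=0$
when $n$ is odd. Define
\begin{align*}
I_j(f,g)&=\frac1{2\pi}\int_0^\infty A(s)s^{-3-4j}\,ds &&(0\le 4j<n-2),\\
I_*(f,g)&=\frac1{2\pi}\int_0^\infty\big(A(s)-A_0s^n\mathbf 1_{s<1}\big)s^{-1-n}\,ds &&(n=2,6).
\end{align*}

\begin{lemma}\label{lem:cauchy}
Let $\epsilon_n=1$ for $n=2,6$ and $\epsilon_n=0$ otherwise. For small $\lambda$,
\[
\langle R_0f,g\rangle=\sum_{0\le4j<n-2}\lambda^{4j}I_j
+\lambda^{n-2}\Big[\frac i8A_0+\epsilon_n\Big(\frac\ell{2\pi}A_0+I_*\Big)
+\cO\big(\lambda^\delta\|f\|_{(k)}\|g\|_{(k')}\big)\Big].
\]
The same holds when $g$ is the Dirac mass at $x$, with $k'=0$, $P_g=1$, and
$\jb x^2$ in place of $\|g\|_{(0)}$.
\end{lemma}

Let $\cK_n$ be the space of finite sums of functions $K\in C^n(\R^2)$, smooth away
from $0$, such that for one choice of sign
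\[
\big|(p\cdot\nabla)^j\big(e^{\mp i|p|}\partial^\alpha K(p)\big)\big|\lesssim\jb p^{-1/2},
\qquad j\le2,\quad |\alpha|\le n .
\]
By the asymptotics of Bessel functions, $F\in\cK_1$, while $F-\chi G$ and
$J_0(|p|)$ lie in $\cK_5$.

\begin{lemma}\label{lem:wave}
Let $f$ be a source of order $k$ with $\|f\|_{(k)}\le1$, and let $\lambda\le1$. Then
\[
\lambda^{-k}\big(K(\lambda\,\cdot)*f\big)(x)=
\begin{cases}
\cW(1)&\text{if }K\in\cK_k,\\
(P_f(D)K)(\lambda x)+\cW(\lambda^\delta)&\text{if }K\in\cK_{k+1}.
\end{cases}
\]
\end{lemma}

\begin{lemma}\label{lem:log}
Let $f$ be a source of order $2$, and let $\lambda$ be small. Then
$R_0f\in\cW_{\log}$. If $(P_f,1)=0$, then $R_0f=\cW(1)$. If $P_f=0$, then
$\ell R_0f\in\cW_{\log}$.
\end{lemma}

Fix $\varphi\in C_c^\infty((\frac12,2))$ with
$\sum_{\Lambda\in2^{\mathbb Z}}\varphi(\lambda/\Lambda)=1$ for $\lambda>0$, and write
$N=t\Lambda^2$.

\begin{lemma}\label{lem:osc}
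\leavevmode
\begin{itemize}
\item[(i)] Let $r\in\R$ and $a_\Lambda=\varphi(\lambda/\Lambda)e^{i\lambda r}a(\lambda)$,
where $[a]_\Lambda\le\jb{\Lambda r}^{-1/2}$. Then
\[
|\cS[a_\Lambda]|\lesssim t^{-1}\min\{N,N^{-1}\},\qquad
|\cC[a_\Lambda]|\lesssim t^{-1}\min\{N,N^{-\delta}\},
\]
except that for the at most five scales with $N\ge1$ and $N/2\le\Lambda|r|\le8N$ the
second bound is replaced by $t^{-1}$.
\item[(ii)] Let $a=\cW_2(\fm)$, or $a=\cO(\fm)$, or $a=J_0(\lambda|x-y|)$ and
$\fm=1$. Then
\[
|\cS[\chi_0a]|\lesssim
\begin{cases}
t^{-1}(\log t)^\beta,&\fm=\ell^\beta,\ \beta\in\R,\\
t^{-1-\delta/4},&\fm=\lambda^{\delta/2},\\
(\log t)^{1-\beta},&\fm=\lambda^{-2}\ell^{-\beta},\ \beta>1 .
\end{cases}
\]
The same bounds hold for $\cC[\chi_0a]$ if $a=\cO(\fm)$, if $\fm=\ell^\beta$ with
$\beta\ge0$, or if $\fm=\lambda^{-2}\ell^{-\beta}$.
\item[(iii)] For $j=0,1,2$,
\[
\cS[\chi_0\ell^j]=\frac\pi{4t}\Big(\frac{\log t}2\Big)^j\Big(1+O\Big(\frac1{\log t}\Big)\Big).
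\]
Moreover, $\cC[\chi_0\lambda^{-2}\ell^{-2}]$ and $\cS[\chi_0\lambda^{-2}\ell^{-2}]$ both
equal $2/\log t+O((\log t)^{-2})$.
\end{itemize}
\end{lemma}

We shall also use the following integration by parts, valid when $a$ and
$\lambda\partial_\lambda a$ are $O(\ell^2)$:
\begin{equation}\label{eq:ibp}
\cC[\chi_0a]=-\tfrac12\,\cS[\lambda\partial_\lambda(\chi_0a)].
\end{equation}

Two elementary bounds will be needed at all energies. If $K\in\cK_n$ has a single
sign and $|\alpha|\le n$, then $\big||x-z|-|x|\big|\le|z|$ and interpolation give
\begin{equation}\label{eq:basic}
\big[e^{\mp i\lambda|x|}(\partial^\alpha K)(\lambda(x-z))\big]_\lambda
\lesssim\jb{\lambda z}^{1+\delta}\jb{\lambda(x-z)}^{-1/2}.
\end{equation}
Splitting the integral at $|x-z|=|x|/2$ gives, for all $\lambda>0$,
\begin{equation}\label{eq:weight}
\int\jb z^{-2-2\delta}\jb{\lambda(x-z)}^{-1}\,dz\lesssim\jb{\lambda x}^{-1}.
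\end{equation}

\section{High energy decay estimates}

\begin{proposition}\label{prop:high}
For $\lambda\ge\lambda_0/8$, the density $E$ of the absolutely continuous part of $H$
satisfies $E(\lambda,x,y)=J_0(\lambda|x-y|)+\cW_2(1)$. Consequently,
\[
|\cC[(1-\chi_0)E]|\lesssim t^{-1},\qquad |\cS[(1-\chi_0)E]|\lesssim t^{-2}
\]
for all $x,y$, and $|\cC[(1-\chi_0)E]|\lesssim t^{-1-\delta}$ for $|x|,|y|\le t^{1/4}$.
\end{proposition}

\begin{proof}
Put $F_y=F(\lambda(\cdot-y))$. By \eqref{eq:RV},
\begin{equation}\label{eq:high}
\lambda^2(R_V^+-R_0)(x,y)=-\lambda^{-2}\int vF_x\;M(\lambda)^{-1}(vF_y)\,dz ,
\end{equation}
and the kernel of $R_V^-$ is the complex conjugate of that of $R_V^+$. By
\eqref{eq:basic} and \eqref{eq:weight}, the $L^2$-valued function
$e^{-i\lambda|y|}vF_y$ has norm $O(\jb{\lambda y}^{-1/2})$ and is
$\cO(\lambda^{1+\delta}\jb{\lambda y}^{-1/2})$. Also
$[F(\lambda(x-y))]_\lambda\lesssim\jb{\lambda(x-y)}^{1/2+\delta}$, so
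$vR_0v=\cO(\lambda^{-3/2+\delta})$ in the Hilbert--Schmidt norm. Hence
$M^{-1}=\cO(1)$ for large $\lambda$, and near any point where $M$ is invertible. There
\eqref{eq:tame} shows that \eqref{eq:high} is $\cW_2(\lambda^{-1+\delta})$.

Suppose that the Fredholm operator $M(\lambda_*)$ is not invertible. Let
$M(\lambda_*)\rho=0$ and $f=v\rho$. Since
$\im\langle M\rho,\rho\rangle=\frac18\lambda_*^{-2}\|\hat f(\lambda_*\cdot)\|^2$, the
function $\hat f$ vanishes on the circle $|\xi|=\lambda_*$. Agmon's division theorem
\cite[Theorem 3.2]{Ag} states that then $R_0f\in L^{2,s-1}$ whenever $f\in L^{2,s}$
and $s>\frac12$. The function $u=-R_0f$ satisfies $\rho=Uvu$, $f=Vu$ and
$Hu=\lambda_*^4u$. By iteration, $u\in L^{2,s}$ for every $s$.

Conversely, let $u\in L^2$ and $Hu=\lambda_*^4u$. Then
$(|\xi|^4-\lambda_*^4)\hat u=-\widehat{Vu}$, and $\widehat{Vu}$ is $C^1$. Since
$\hat u\in L^2$, this function vanishes on the circle. Thus $u=-R_0Vu$ and
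$Uvu\in\ker M(\lambda_*)$. The eigenspace therefore has a finite real orthonormal
basis $u_1,\dots,u_n$ lying in every $L^{2,s}$.

Let $\Pi$ be the eigenprojection. The operator $\tilde H=H+\Pi$ has the same absolutely
continuous part as $H$, and $\lambda_*^4$ is not an eigenvalue of $\tilde H$. Write
$V+\Pi=\tilde v^*\tilde U\tilde v$, where
\[
\tilde vu=(vu,\langle u,u_1\rangle,\dots,\langle u,u_n\rangle)\in L^2\oplus\mathbb C^n,
\qquad\tilde U=U\oplus\mathrm{Id}.
\]
By the argument above, a nonzero vector in the kernel of
$\tilde M=\tilde U+\tilde vR_0\tilde v^*$ at $\lambda_*$ would give an $L^2$
eigenfunction of $\tilde H$ with eigenvalue $\lambda_*^4$. So $\tilde M$ is invertible
near $\lambda_*$. The bounds of the first paragraph hold for $\tilde v$, and they give
the required form of $E$ near $\lambda_*$. Compactness and a partition of unity prove
the first assertion.

The estimates follow by summing Lemma~\ref{lem:osc}(i) over $\Lambda\gtrsim\lambda_0$.
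If $|x|,|y|\le t^{1/4}$, then $|r|\le2t^{1/4}$ and no exceptional scale occurs.
\end{proof}

\section{Low energy estimates for types I and II}

\subsection{\texorpdfstring{The $L^1\to L^\infty$ estimates}{Unweighted estimates}}
By Theorem~\ref{thm:density} and Proposition~\ref{prop:high},
\begin{equation}\label{eq:W21}
E(\lambda,x,y)=J_0(\lambda|x-y|)+\cW_2(1),\qquad\lambda>0 .
\end{equation}
Lemma~\ref{lem:osc}(ii) and Proposition~\ref{prop:high} give the upper bound $t^{-1}$
for both propagators. The next proposition gives the matching lower bounds. Since
$\omega(x)\lesssim\log t$ for $|x|\lesssim t$, it also gives the weighted lower bounds
$(t\log t)^{-1}$ for $\Uc$ and $t^{-1}(\log t)^{-2}$ for $\Us$.

\begin{proposition}
Let $H$ be of type {\rm I} or {\rm II}.
\begin{itemize}
\item[(i)] There are $g\in C_c^\infty$ and $C>0$ with
$\|\Uc(t)g\|_{L^\infty(|x|\le Ct)}\gtrsim t^{-1}$.
\item[(ii)] If $t\le|x|\le2t$ and $|x-y|\le1$, then
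$\Us(t)(x,y)=\frac1{8t}+O(t^{-3/2})$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Choose $g$ with $\Pac g\ne0$. By the Riemann--Lebesgue lemma,
$\|\Uc(t)g\|_2^2\to\frac12\|\Pac g\|_2^2$. The resolvents of $H$ and $\Delta^2$ differ
by a trace class operator. By the Kato--Birman theorem and the invariance principle
\cite[Section XI.3]{RS}, there are $g_\pm\in L^2$ with
\[
\big\|e^{\pm it\sqrt H}\Pac g-e^{\mp it\Delta}g_\pm\big\|_2\to0\qquad(t\to\infty).
\]
Approximating $g_\pm$ by Schwartz functions shows that
$\|e^{\mp it\Delta}g_\pm\|_{L^2(|x|>Ct)}\to0$ as $C\to\infty$, uniformly for $t\ge1$.
Hence $\|\Uc(t)g\|_{L^2(|x|\le Ct)}\gtrsim1$ for a large $C$, which implies (i).

(ii) The free kernel is
$\frac1{4\pi t}\int_{|x-y|^2/4t}^\infty\frac{\sin s}s\,ds=\frac1{8t}+O(t^{-2})$. By
\eqref{eq:W21}, the rest is bounded by a multiple of
\[
\int_0^\infty\min\{1,(t\lambda^2)^{-1}\}\jb{\lambda t}^{-1}\lambda\,d\lambda\lesssim t^{-3/2}.
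\qedhere
\]
\end{proof}

\subsection{\texorpdfstring{The $L^1_\omega\to L^\infty_{-\omega}$ estimates}{Weighted estimates}}

\begin{proposition}
For types {\rm I} and {\rm II},
$|\Uc(t)(x,y)|\lesssim\omega(x)\omega(y)(t\log t)^{-1}$.
\end{proposition}

\begin{proof}
If $\max\{|x|,|y|\}\ge t^{\delta/32}$, the unweighted bound suffices. Otherwise the high
energies contribute $O(t^{-1-\delta})$, and \eqref{eq:local} gives
\[
E=c(x,y)+\cO\big(\omega(x)\omega(y)\ell^{-1}\big)+\cO(\lambda^{\delta/2}t^{\delta/8}),
\qquad |c(x,y)|\lesssim\omega(x)\omega(y),
\]
with $c$ independent of $\lambda$. By \eqref{eq:ibp}, $\cC[\chi_0]=O(t^{-2})$.
Lemma~\ref{lem:osc}(ii) handles the other two terms.
\end{proof}

\begin{proposition}
For type {\rm I}, $|\Us(t)(x,y)|\lesssim\omega(x)\omega(y)\,t^{-1}(\log t)^{-2}$. For
type {\rm II}, $\|\Us(t)\|_{L^1_\omega\to L^\infty_{-\omega}}\sim t^{-1}$.
\end{proposition}

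\begin{proof}
Let $H$ be of type I. The high energies and the remainder in \eqref{eq:global}
contribute $O(t^{-1-\delta/4})$. Split $\Psi_m$ with the cutoff
$\chi(\lambda^{\delta/4}\jb x)$. On its support, $\Psi_m=\cO(\omega(x)/\ell)$ by
\eqref{eq:PsiPhi}. On the support of its complement, $\omega(x)\gtrsim\ell$. Hence
$\Psi_m=\cW(\omega(x)/\ell)$, and Lemma~\ref{lem:osc}(ii) with $\beta=-2$ bounds the
sum in \eqref{eq:global} as required.

It remains to treat $E_0$. If $|x|,|y|\ge t^{1/4}$, the bound
$|\cS[\chi_0E_0]|\lesssim t^{-1}$ suffices. Otherwise, say $|y|\le t^{1/4}$. Then
\eqref{eq:E0} gives $|E_0|\le\|e^{i\lambda y\cdot\theta}-1\|\le\lambda t^{1/4}$. So the
scales with $N\le t^{1/8}$ contribute $O(t^{-1-3/16})$, by taking absolute values. The
other scales contribute $O(t^{-1-1/8})$, by Lemma~\ref{lem:osc}(i).

Let $H$ be of type II. The upper bound follows from the unweighted one. Choose
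$g\in C_c^\infty$ with
\begin{equation}\label{eq:cg}
c_g:=\sum_{|m|\le4}|\langle\phi_m,g\rangle|^2>0 .
\end{equation}
Then $\langle Eg,g\rangle=c_g+\cO(\ell^{-1})$ by \eqref{eq:local}.
Lemma~\ref{lem:osc} and Proposition~\ref{prop:high} give
$t\langle\Us(t)g,g\rangle\to c_g/8$.
\end{proof}

This proves Theorem~\ref{thm:main} for types I and II.

\section{The logarithmic cases: types III and IV}
The weighted norms are dominated by the unweighted ones. It therefore suffices to
prove unweighted upper bounds, and lower bounds for one fixed $g\in C_c^\infty$. We
choose $g$ satisfying \eqref{eq:cg}. By Proposition~\ref{prop:high}, the high energies
are negligible.

\subsection{The estimates for type III}
By \eqref{eq:global}, $E-J_0(\lambda|x-y|)=\cW_2(\ell^2)$. This gives the sine bound
$t^{-1}(\log t)^2$.

For the cosine, write $\Psi_m=b_m+\cW(1)$ as in \eqref{eq:Wlog}. Then
\[
E=J_0(\lambda|x-y|)+a+\cW_2(\ell),\qquad
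a=\sum_{|m|\le4}b_m(\lambda,x)\overline{b_m(\lambda,y)} .
\]
The first and last terms contribute $O(t^{-1}\log t)$. Since
$\lambda\partial_\lambda a=\cO(\ell)$ uniformly in $x$ and $y$, so does $a$, by
\eqref{eq:ibp} and Lemma~\ref{lem:osc}(ii).

By \eqref{eq:local}, $\langle Eg,g\rangle=c_g\ell^2+c'\ell+\cO(1)$ for a constant $c'$.
By \eqref{eq:ibp}, $\cC[\chi_0\ell^2]=\cS[\chi_0\ell]+O(t^{-2})$ and
$\cC[\chi_0\ell]=O(t^{-1})$. Lemma~\ref{lem:osc} now gives
\[
\langle\Uc(t)g,g\rangle=\frac{c_g\log t}{16\,t}+O\Big(\frac1t\Big),\qquad
\langle\Us(t)g,g\rangle=\frac{c_g(\log t)^2}{32\,t}+O\Big(\frac{\log t}t\Big).
\]

\subsection{The estimates for type IV}
By \eqref{eq:global}, $E-J_0(\lambda|x-y|)=\cW_2(\lambda^{-2}\ell^{-2})$. So both
kernels are $O(1/\log t)$. By \eqref{eq:local},
$\langle Eg,g\rangle=\lambda^{-2}(c_g\ell^{-2}+\cO(\ell^{-3}))$. By
Lemma~\ref{lem:osc}, both $\langle\Uc(t)g,g\rangle$ and $\langle\Us(t)g,g\rangle$ equal
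\[
\frac{c_g}{\pi\log t}+O\big((\log t)^{-2}\big).
\]
This completes the proof of Theorem~\ref{thm:main}, given the results stated in
Section~\ref{sec:res}.

\section{A characterization of zero-energy states}\label{sec:zero}

\subsection{Proof of Proposition~\ref{prop:states}}
Let $\beta>2$ be a noninteger and $\jb y^\beta f\in L^1$. For $|x|\ge2$,
\begin{equation}\label{eq:multipole}
(G*f)(x)=\sum_{|\alpha|<\beta}\frac{(-1)^{|\alpha|}}{\alpha!}\partial^\alpha G(x)\int y^\alpha f\,dy
+O(|x|^{2-\beta}\log|x|).
\end{equation}
Indeed, $G(x-y)$ differs from its Taylor polynomial in $y$ by
$O(|y|^\beta|x|^{2-\beta}\log|x|)$. This is Taylor's theorem for $|y|\le|x|/2$, and it
holds term by term for $|y|>|x|/2$.

Let $\phi\in\cE$ and $f=V\phi$. Then $\|f\|_{(2)}<\infty$. As in
\cite[Section 8]{CCWY}, we test $\Delta^2\phi=-f$ against $x^\alpha\chi(x/R)$. For every
$s>1$ this gives $\int x^\alpha\chi(x/R)f\,dx=O(R^{|\alpha|+s-3})$. So the moments of
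order at most $1$ vanish. The function $\phi+G*f$ is biharmonic and lies in $W_{-1}$,
so it is a constant $c_\phi$. Thus $\phi$ is continuous, and
\[
\phi=c_\phi-P_2(\phi)(D)G+O(|x|^{-\delta/2}).
\]

Suppose that $c_\phi=0$ and $P_2(\phi)=0$. If $\phi=O(|x|^{-s})$, then
$\jb y^\beta f\in L^1$ for all $\beta<\mu-2+s$. Hence each use of
\eqref{eq:multipole} increases $s$ by $\delta$, until a nonzero term of the expansion is
reached. After finitely many steps, $\phi=O(|x|^{-1})$. Then $f$ is a source of order
$3$, and
\[
\phi=-P_3(\phi)(D)G+O(|x|^{-1-\delta/2}).
\]
If also $P_3(\phi)=0$, the same argument gives $\phi=O(|x|^{-2})$. Then $f$ is a source
of order $4$, and
\[
\phi=-P_4(\phi)(D)G+O(|x|^{-2-\delta/2}).
\]

The polynomial $P_k(\phi)$ is a combination of the polynomials
$P=|\xi|^kh_m(\xi/|\xi|)$ with $|m|\le k$ and $k-m$ even. Differentiate
$16\pi G=z\bar z\log(z\bar z)$, where $z=x_1+ix_2$. For $2\le k\le4$ and $x\ne0$ this
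gives
\[
P(D)G=c_{k,|m|}|x|^{2-k}h_m(x/|x|),\qquad c_{k,|m|}\ne0,
\]
with two exceptions: $-\Delta G=-\frac1{2\pi}(\log|x|+1)$ and $\Delta^2G=0$. Statements
(i)--(iii) follow. In (iv), the leading part of $\phi$ has the angular modes $0,\pm2$,
and that of $\psi$ has the modes $\pm2,\pm4$. Since $\sigma(\phi)=0$, integration gives
(iv) with $c=2\pi c_{2,2}\overline{c_{4,2}}$. Finite dimensionality is proved in
Lemma~\ref{lem:zero}(iv) below. \qed

\subsection{Identities at zero energy}
For $\phi\in\cE$ and $f=V\phi$, define
\[
\kappa(\phi)=\phi(0)+\frac1{4\pi^2}\int\big(\hat f(\xi)-P_2(\phi)(\xi)\mathbf 1_{|\xi|<1}\big)|\xi|^{-4}\,d\xi .
\]
For $\rho,\rho'\perp v$, regard $v\rho$ and $v\rho'$ as sources of order $1$, and define
the Hermitian form
\[
\ft(\rho,\rho')=\langle U\rho,\rho'\rangle+I_*(v\rho,v\rho').
\]

\begin{lemma}\label{lem:zero}
Let $\phi\in\cE$ and $f=V\phi$.
\begin{itemize}
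\item[(i)] If $P_2(\phi)=0$, then $\phi\to\kappa(\phi)$ at infinity. For
$\psi,\psi'\in\cE_2$ we have $I_1(V\psi,V\psi')=\langle\psi,\psi'\rangle$.
\item[(ii)] If $g$ is a source of order $0$ or a Dirac mass, then
$\langle\phi,g\rangle+I_*(f,g)=\kappa(\phi)\overline{P_g}$.
\item[(iii)] If $g$ is a source of order at least $1$, then
$\langle\phi,g\rangle+I_0(f,g)=0$. If $\phi\in\cE_1$, this also holds for $g$ as in
{\rm(ii)}.
\item[(iv)] The form $\ft$ differs from $\langle U\rho,\rho'\rangle$ by a compact
operator. The map $\phi\mapsto Uv\phi$ is a bijection from $\cE$ onto the finite
dimensional space
\[
\{\rho\perp v:\ P_{v\rho}=0,\ \ \ft(\rho,\rho')=0\text{ for all }\rho'\perp v\}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
If $f\in L^1$ and $\hat f=O(|\xi|^\beta)$ with $1<\beta<2$, put
\[
\mathcal Gf(x)=\frac1{4\pi^2}\int(e^{ix\cdot\xi}-1)|\xi|^{-4}\hat f(\xi)\,d\xi .
\]
Then $\Delta^2\mathcal Gf=f$ and $\mathcal Gf=O(\jb x^{2-\beta})$. For $f=V\phi$, the
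function $\phi+\mathcal Gf$ is biharmonic and $o(|x|)$. So $\phi=\phi(0)-\mathcal Gf$.
If $P_2(\phi)=0$, this reads $\phi=\kappa(\phi)-\mathcal F^{-1}(|\xi|^{-4}\hat f)$ with
an integrable symbol. The Riemann--Lebesgue lemma and Plancherel's theorem give (i).
Pairing $\phi=\phi(0)-\mathcal Gf$ with $g$ and using Fubini's theorem gives (ii) and
(iii).

By Lemma~\ref{lem:cauchy}, $I_*(v\rho,v\rho')$ is the norm limit of the compact forms
\[
\langle vR_0v\rho,\rho'\rangle-\Big(\frac\ell{2\pi}+\frac i8\Big)(P_{v\rho},P_{v\rho'}).
\]
The compression of $U$ to a subspace of finite codimension is Fredholm. Hence $\ft$ has
a finite dimensional kernel. By (iii), $Uv\cE$ lies in the stated space. If
$Uv\phi=0$, then $\phi$ is constant, and $\phi=0$ because $V\not\equiv0$.

Conversely, let $\rho$ lie in the stated space and put $f=v\rho$. Then
$\hat f=O(|\xi|^{1+\delta})$, and $U\rho+v\mathcal Gf=cv$ for a constant $c$. So
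$\phi=c-\mathcal Gf$ satisfies $\rho=Uv\phi$, $H\phi=0$ and
$\phi=O(\jb x^{1-\delta})$. If $\phi=O(\jb x^s)$ with $0<s<1$, then
$\hat f=O(|\xi|^\beta)$ for all $\beta<\min\{2,\mu-2-s\}$. Hence $\phi=O(\jb x^{s'})$
for every $s'>\max\{0,s-(\mu-4)\}$. By iteration, $\phi\in W_{-1}$.
\end{proof}

\section{\texorpdfstring{Asymptotic expansion of $M(\lambda)^{-1}$ at zero energy}{Asymptotic expansion of the inverse at zero energy}}

\subsection{Rescaling}
Write $\cE=\cN_p\oplus\cE_1$ and $\cE_1=\cN_d\oplus\cE_2$. Since
$I_1(V\cdot,V\cdot)$ is positive definite on $\cE_2$, we can choose $\cN_d$ so that
\begin{equation}\label{eq:orth}
I_1(V\phi,V\psi)=0\qquad(\phi\in\cN_d,\ \psi\in\cE_2).
\end{equation}
By Proposition~\ref{prop:states} and Lemma~\ref{lem:zero}(i), the pair $(\kappa,P_2)$ is
injective on $\cN_p$, and $P_3$ is injective on $\cN_d$. The space $L^2$ is the direct
sum of
\[
\cH_0=\mathbb Cv,\quad\cH_1=\{v\}^\perp\ominus Uv\cE,\quad\cH_2=Uv\cN_p,\quad
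\cH_3=Uv\cN_d,\quad\cH_4=Uv\cE_2 .
\]
For $\rho_k\in\cH_k$, the function $v\rho_k$ is a source of order $k$. Call its leading
polynomial $P_k$. We write the elements of $\cH=\bigoplus_k\cH_k$ as
\[
\rho=(\rho_0,\rho_1,Uv\phi_p,Uv\phi_d,Uv\psi),
\]
and we put $c=P_0$. Primes mark the corresponding objects for a test vector $\rho'$. We
scale unknowns and test vectors differently:
\[
B_\lambda\rho=\sum_{k=0}^3\lambda^{2-k}\rho_k+\rho_4,\qquad
B'_\lambda\rho'=\sum_{k=0}^4\lambda^{-k}\rho'_k,\qquad
\mathfrak A_\lambda(\rho,\rho')=\langle M(\lambda)B_\lambda\rho,B'_\lambda\rho'\rangle .
\]
Put $P=P_0+\dots+P_3$, $P'=P'_0+\dots+P'_4$ and
$\beta_\ell=\frac\ell{2\pi}\sigma+\kappa$. Define the model form
\begin{align*}
\fa_\ell(\rho,\rho')={}&\frac i8(P,P')+\beta_\ell(\phi_p)\overline{c'}+c\,\overline{\beta_\ell(\phi_p')}
+\frac\ell{2\pi}\big[(P_1,P_1')+(P_3,P_3')+(P_2,P_4')\big]\\
&+\ft(\rho_1,\rho_1')+I_*(V\phi_d,V\phi_d')+I_*(V\phi_p,V\psi')+\langle\psi,\psi'\rangle .
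\end{align*}
We identify forms on $\cH$ with operators, and we claim that
\begin{equation}\label{eq:model}
\mathfrak A_\lambda=\fa_\ell+\cO(\lambda^\delta).
\end{equation}

To see this, apply Lemma~\ref{lem:cauchy} to $\langle M\rho_k,\rho'_{k'}\rangle$, with
$n=k+k'$. For $k\le3$ the scaling factor is $\lambda^{2-n}$.
\begin{itemize}
\item If $n\le1$, the term $\langle U\rho_k,\rho'_{k'}\rangle$ goes into the error.
\item If $n=2$, it combines with $I_*$. This gives $\ft$ when $k=1$, and the terms
with $\kappa$ otherwise, by Lemma~\ref{lem:zero}(ii).
\item If $n\ge3$, it cancels $I_0$, by Lemma~\ref{lem:zero}(iii).
\item If $n=7$, then also $I_1=0$, by \eqref{eq:orth}.
\end{itemize}
For $k=4$ the scaling factor is $\lambda^{-k'}$. The entries with $k'\le3$ are then
$\cO(\lambda^2\ell)$, and the last entry is $\langle\psi,\psi'\rangle+\cO(\lambda^2)$.
This proves \eqref{eq:model}.

\subsection{The model problem}
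Given $h\in L^2(\mathbb S^1)$, consider the equation $\fa_\ell(\rho,\rho')=(h,P')$ for
all $\rho'$. With $q=h-\frac i8P$, it is the system
\begin{align}
\beta_\ell(\phi_p)&=(q,1),\label{m0}\\
\tfrac\ell{2\pi}(P_1,P_1')+\ft(\rho_1,\rho_1')&=(q,P_1'),\label{m1}\\
c\,\overline{\beta_\ell(\phi_p')}&=(q,P_2'),\label{m2}\\
\tfrac\ell{2\pi}(P_3,P_3')+I_*(V\phi_d,V\phi_d')&=(q,P_3'),\label{m3}\\
\langle\psi,\psi'\rangle+\tfrac\ell{2\pi}(P_2,P_4')+I_*(V\phi_p,V\psi')&=(q,P_4').\label{m4}
\end{align}

\begin{lemma}\label{lem:model}
For large $\ell$, $\fa_\ell$ is invertible, and its inverse is a rational function of
$\ell$. For fixed $h$, the solution has the following properties as $\ell\to\infty$.
\begin{itemize}
\item[(i)] $\rho_0,\rho_1=O(1)$ and $\phi_d=\ell^{-1}\phi_d^*+O(\ell^{-2})$. If
$\cN_d\ne\{0\}$, then $\phi_d^*\ne0$ for some $h$.
\item[(ii)] $\phi_p+\psi=\ell\Phi^1+\Phi^0+O(\ell^{-1})$, with $P_2(\Phi^1)=0$. We have
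$\Phi^1\ne0$ for some $h$ if and only if {\rm(a)} or {\rm(b)} holds.
\item[(iii)] For types {\rm I} and {\rm II}, $\sigma(\Phi^0)=0$. For type {\rm I},
$\Phi^0=0$. For type {\rm II}, $\Phi^0\ne0$ for some $h$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1. Invertibility.}
Test with $\rho'=(\rho_0,\dots,\rho_3,0)$. All terms of $\fa_\ell$ except the first then
add up to a real number. Hence $\frac18\|P\|^2=\im(h,P)$, and
\begin{equation}\label{eq:optical}
\|P\|\le8\|h\|.
\end{equation}
This also bounds the even part $c+P_2$ and the odd part $P_1+P_3$ of $P$.

Let $T$ and $Q\ge0$ be the operators on $\cH_1$ with forms $\ft$ and
$\frac1{2\pi}(P_1,P_1')$. The form $\ft(\rho_1,\cdot)$ vanishes on $Uv\cE$, so
Lemma~\ref{lem:zero}(iv) gives
\begin{equation}\label{eq:TQ}
\ker T\cap\ker Q=\{0\}.
\end{equation}

Let $h=0$ and let $\ell$ be large. Then $P=q=0$. Equation \eqref{m3} gives $\phi_d=0$,
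hence $P_1=0$. Then \eqref{m1} and \eqref{eq:TQ} give $\rho_1=0$. If $\sigma$ vanishes
on $\cN_p$, then $c=-\sigma(\phi_p)=0$. Otherwise, \eqref{m2} with a fixed $\phi_p'$
such that $\sigma(\phi_p')\ne0$ gives $c=0$. So $P_2=0$, and \eqref{m0} gives
$\kappa(\phi_p)=0$. Thus $\phi_p=0$, and \eqref{m4} gives $\psi=0$.

By Lemma~\ref{lem:zero}(iv), $\fa_\ell$ is Fredholm of index zero, so it is invertible.
The coefficient of $\ell$ has finite rank. By Cramer's rule the inverse is rational in
$\ell$. In particular, the solution has a convergent Laurent expansion at
$\ell=\infty$.

\emph{Step 2. The odd part.}
By \eqref{eq:optical} and \eqref{m3}, $\phi_d=O(\ell^{-1})$. Equation \eqref{m1} says
that $(T+\ell Q)\rho_1$ is $O(1)$ and orthogonal to $\ker Q$. Suppose that
$\rho_1=\ell^na+\ell^{n-1}b+\cdots$ with $a\ne0$ and $n\ge1$. Then $Qa=0$ and
$Ta+Qb=0$. Pairing the equation with $a$ gives $\langle T\rho_1,a\rangle=0$ for all
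large $\ell$, so $\langle Tb,a\rangle=0$. Hence
$\langle b,Qb\rangle=-\langle b,Ta\rangle=0$. Thus $Qb=0$ and $Ta=0$, contradicting
\eqref{eq:TQ}.

Therefore $\rho_1=O(1)$ and $Q\rho_1=O(\ell^{-1})$. Since $Q$ has finite rank,
$P_1=O(\ell^{-1})$. Now \eqref{m3} shows that $P_3(\phi_d^*)$ is $2\pi$ times the
orthogonal projection of $h$ onto $P_3(\cN_d)$.

\emph{Step 3. Growth of the even part.}
If $\sigma=0$ on $\cN_p$, then $c\perp P_2$, and both are $O(1)$ by
\eqref{eq:optical}. Otherwise \eqref{m2} gives
\begin{equation}\label{eq:csmall}
c=O(\ell^{-1}),
\end{equation}
and again $P_2=O(1)$. This completes (i). By \eqref{m0}, $\kappa(\phi_p)=O(\ell)$. So
$\phi_p=O(\ell)$, and $\psi=O(\ell)$ by \eqref{m4}. This gives the expansion in (ii),
with $P_2(\Phi^1)=0$.

\emph{Step 4. Condition {\rm(a)} holds.}
Then $\sigma\not\equiv0$ on $\cN_p$, and some $\phi_*\in\cN_p$ has $P_2(\phi_*)=0$ and
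$\kappa(\phi_*)=1$. Testing \eqref{m2} with $\phi_*$ gives $c=0$. Then \eqref{m2} says
that $P_2=-8i\Pi h$, where $\Pi$ is the orthogonal projection onto $P_2(\cN_p)$. For
$h=1$ we get $\sigma(\phi_p)=-8i\|\Pi1\|^2\ne0$. By \eqref{m0},
$|\kappa(\phi_p)|\sim\ell$. Hence $\Phi^1\ne0$.

\emph{Step 5. Condition {\rm(a)} fails.}
Then either $\sigma=0$ on $\cN_p$, or $\sigma\not\equiv0$ and $P_2$ is injective on
$\cN_p$. In the first case $\kappa(\phi_p)=O(1)$ by \eqref{m0}. So $\phi_p=O(1)$ in both
cases, and \eqref{m0} gives $\sigma(\phi_p)=O(\ell^{-1})$. Thus $\phi^0=\lim\phi_p$ lies
in $\cN_b:=\cN_p\cap\ker\sigma$.

The map $h\mapsto\phi^0$ is onto $\cN_b$. In the first case, given $\phi\in\cN_b$, take
$h=\kappa(\phi)+\frac i8P_2(\phi)$. Then $\phi_p=\phi$ and $\rho_0=\rho_1=\phi_d=0$
solve \eqref{m0}--\eqref{m3}. In the second case, test \eqref{m2} with
$\phi_p'\in\cN_b$ and use \eqref{eq:csmall}. This shows that $P_2(\phi^0)$ is $-8i$
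times the orthogonal projection of $h$ onto $P_2(\cN_b)$, and $P_2$ is injective.

Here $\Phi^1\in\cE_2$, and \eqref{m4} gives
\[
\langle\Phi^1,\psi'\rangle=-\tfrac1{2\pi}\big(P_2(\phi^0),P_4(\psi')\big),\qquad\psi'\in\cE_2 .
\]
So $\Phi^1\ne0$ for some $h$ exactly when $P_2(\cN_b)$ is not orthogonal to
$P_4(\cE_2)$. By Proposition~\ref{prop:states}(iv), this is condition (b). This proves
(ii).

\emph{Step 6. Types {\rm I} and {\rm II}.}
Now $\Phi^0=\phi^0+\psi^0$ with $\psi^0=\lim\psi$, so $\sigma(\Phi^0)=0$. By
Proposition~\ref{prop:states}, $H$ is of type I exactly when $\cN_b=\{0\}$ and every
element of $P_4(\cE_2)$ is constant on $\mathbb S^1$. If $\cN_b\ne\{0\}$, then
$\Phi^0\ne0$ for some $h$ by Step 5.

Let $\cN_b=\{0\}$. Then $\phi_p=O(\ell^{-1})$, and $e=\lim(q-\frac\ell{2\pi}P_2)$
exists. Equations \eqref{m0} and \eqref{m4} give
\[
(e,1)=0,\qquad\langle\psi^0,\psi'\rangle=(e,P_4(\psi')).
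\]
For type I, this gives $\Phi^0=0$. Otherwise, choose $\psi'$ with
$h:=P_4(\psi')-(P_4(\psi'),1)\ne0$. For this $h$ we have $c\to0$. This follows from
\eqref{m0} if $\cN_p=\{0\}$, and from \eqref{eq:csmall} if not. So $q\to h$, and
\eqref{m0} gives $\ell\sigma(\phi_p)\to0$. As $\sigma$ is injective on $\cN_p$, we get
$e=h$. Hence $\langle\psi^0,\psi'\rangle=\|h\|^2\ne0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:density}}
Laurent expansions in $\ell$ can be differentiated. So the errors in
Lemma~\ref{lem:model} hold in the sense of $\cO$, and $\fa_\ell^{-1}=\cO(\ell^C)$ for
some $C$. Below, $C$ may increase from line to line. By \eqref{eq:model} and a Neumann
series, $M(\lambda)$ is invertible for small $\lambda$, and
\begin{equation}\label{eq:inv}
\mathfrak A_\lambda^{-1}=\fa_\ell^{-1}+\cO(\lambda^\delta\ell^C).
\end{equation}

\emph{Step 1. The product formula.}
Let $\cT=R_0vM^{-1}v$. From \eqref{eq:RV} and $M-M^*=v(R_0-R_0^*)v$ we get the
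classical identity
\[
R_V^+-R_V^-=(1-\cT)(R_0-R_0^*)(1-\cT)^* .
\]
Put $e_\theta(z)=e^{i\lambda z\cdot\theta}$ and $J_y(z)=J_0(\lambda|z-y|)$. Then
\begin{equation}\label{eq:product}
E=J_y(x)-(\cT J_y)(x)-\overline{(\cT J_x)(y)}
+\int(\cT e_\theta)(x)\overline{(\cT e_\theta)(y)}\,d\theta .
\end{equation}
We have $\cT u=Z\mathfrak A_\lambda^{-1}\mathcal D[u]$, where $\mathcal D[u]$ is the
functional $\rho'\mapsto\langle vu,B_\lambda'\rho'\rangle$ and
\[
Z\rho=\lambda^2R_0v\rho_0+\lambda R_0v\rho_1+R_0V(\phi_p+\psi)+\lambda^{-1}R_0V\phi_d .
\]
By Lemma~\ref{lem:wave} with $K=F$, the first two terms are $\cW(1)$ for bounded
$\rho$. By Lemma~\ref{lem:log}, the third is $\cW(\ell)$ and the fourth is
$\cW(\lambda^{-1})$. Thus $Z=\cW(\ell\lambda^{-\mathbf d})$, as a function of $x$ with
values in the dual of $\cH$.

Let $\mathcal D_m$ be the functional $\rho'\mapsto(h_m,P')$. Taylor expansion of the
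Fourier transform (see \eqref{eq:fourier} below) and Lemma~\ref{lem:wave} with
$K=J_0(|p|)$ give
\[
\mathcal D[e_\theta]=\sum_{|m|\le4}\overline{h_m(\theta)}\,\mathcal D_m+\cO(\lambda^\delta),\qquad
\mathcal D[J_y]=\sum_{|m|\le4}\overline{j_m(\lambda,y)}\,\mathcal D_m+\cW(\lambda^\delta),
\]
where the last term is a function of $y$. Define
\[
\Psi_m=j_m-Z\fa_\ell^{-1}\mathcal D_m .
\]
Insert these formulas and \eqref{eq:inv} into \eqref{eq:product}. The main terms combine
to $E_0+\sum_m\Psi_m(x)\overline{\Psi_m(y)}$. All other terms are
$\cW_2(\lambda^{\delta-2\mathbf d}\ell^C)$. This proves \eqref{eq:global}.

\emph{Step 2. Uniform bounds.}
The vector $\rho=\fa_\ell^{-1}\mathcal D_m$ solves the model problem with $h=h_m$. By
Lemma~\ref{lem:model}(i), the first two terms of $Z\rho$ are $\cW(1)$, and the fourth
is $\cW((\lambda\ell)^{-1})$. The fourth is absent unless $H$ is of type IV. By
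Lemmas~\ref{lem:model}(ii) and~\ref{lem:log}, the third term is
\[
\ell R_0V\Phi^1+R_0V\Phi^0+\cW(1)\in\cW_{\log}.
\]
For types I and II we have $\Phi^1=0$ and $\sigma(\Phi^0)=0$, so this term is $\cW(1)$.
These are the stated bounds for $\Psi_m$.

\emph{Step 3. Local expansion.}
Apply Lemma~\ref{lem:cauchy} with $g$ the Dirac mass at $x$, and use
Lemma~\ref{lem:zero}(ii) and (iii). Since $\rho=\cO(\ell)$, we obtain
\[
Z\rho=\frac i8(P,1)+\beta_\ell(\phi_p)-(\phi_p+\psi+\lambda^{-1}\phi_d)(x)
+\cO(\lambda^\delta\ell\jb x^2).
\]
By \eqref{m0}, the first two terms add up to $(h_m,1)$. Also
$j_m=(h_m,1)+\cO(\lambda\jb x^2)$. So \eqref{eq:PsiPhi} holds with
$\Phi_m=\phi_p+\psi+\lambda^{-1}\phi_d$, and Lemma~\ref{lem:model} gives the expansions
of $\Phi_m$. The model solution depends linearly on the Fourier coefficients $(h,h_m)$
with $|m|\le4$, and on no others. Hence the $\phi_m$ are not all zero. \qed

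\section{\texorpdfstring{The proofs of Lemmas \ref{lem:cauchy}--\ref{lem:osc}}{The proofs of the four lemmas}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:cauchy}]
Normalize $\|f\|_{(k)}=\|g\|_{(k')}=1$. Subtract from $e^{-isz\cdot\theta}$ its Taylor
polynomial of degree $k$. The remainder, as a function of $s$, is $\cO(|sz|^{k+1})$
for $|sz|\le1$ and $\cO(|sz|^{\max\{k,1\}+\delta})$ for $|sz|>1$. Hence
\begin{equation}\label{eq:fourier}
\hat f(s\theta)=s^kP_f(\theta)+\cO(s^{k+\delta}),\qquad s\le1,
\end{equation}
uniformly in $\theta$. For the Dirac mass at $x$ this holds with $k=0$ and an extra
factor $\jb x^2$. So $A$ is bounded, $A=A_0s^n+\cO(s^{n+\delta})$ for $s\le1$, and
\[
\langle R_0f,g\rangle=\mathcal I[A]:=\frac1{2\pi}\int_0^\infty\frac{A(s)\,s\,ds}{s^4-\lambda^4-i0}.
\]

Suppose that $B=\cO(s^\beta)$ for $s\le\frac14$, where $|\beta|<2$, and that $B$ is
bounded for $s\ge\frac14$. Then
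\begin{equation}\label{eq:privalov}
\mathcal I[B]=\cO(\lambda^{\beta-2}).
\end{equation}
To see this, split $B$ smoothly into a piece supported in $[\lambda/8,8\lambda]$ and a
piece vanishing on $[\lambda/4,4\lambda]$. For the second piece, differentiate under
the integral and take absolute values. For the first, rescale and use the
Plemelj--Privalov theorem \cite{Mu}: the boundary values of the Cauchy integral of a
compactly supported $C^{1,\delta}$ function are $C^{1,\delta}$.

Direct integration gives
\[
\mathcal I[1]=\frac i8\lambda^{-2},\qquad
\mathcal I[s^2\mathbf 1_{s<1}]=\frac\ell{2\pi}+\frac i8+\cO(\lambda^4).
\]
Also, whenever the first integral on the right converges,
\begin{equation}\label{eq:shift}
\mathcal I[B]=\frac1{2\pi}\int_0^\infty B(s)s^{-3}\,ds+\lambda^4\mathcal I[s^{-4}B].
\end{equation}
For $n=0,1$, apply \eqref{eq:privalov} to $A-A_0$. For $n=2$, apply \eqref{eq:shift} and
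then \eqref{eq:privalov} to $A-A_0s^2\mathbf 1_{s<1}$. For $n\ge3$, \eqref{eq:shift}
replaces $n$ by $n-4$. This leads to one of the previous cases or to $n=-1$, where
$A_0=0$ and \eqref{eq:privalov} applies directly.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wave}]
We may assume that $K$ has a single sign. Let $K\in\cK_{k+1}$, and let
$\mathcal R(\lambda,x,z)$ be $K(\lambda(x-z))$ minus its Taylor polynomial of degree $k$
in $z$. Since the lower moments of $f$ vanish, that polynomial contributes
$\lambda^k(P_f(D)K)(\lambda x)$.

For $\lambda|z|\le1$, apply \eqref{eq:basic} to the integral form of the remainder. For
$\lambda|z|>1$, apply it to each term. This gives
\[
[e^{\mp i\lambda|x|}\mathcal R]_\lambda\lesssim
\begin{cases}
|\lambda z|^{k+1}\jb{\lambda x}^{-1/2},&\lambda|z|\le1,\\
|\lambda z|^{1+\delta}\jb{\lambda(x-z)}^{-1/2}+|\lambda z|^k\jb{\lambda x}^{-1/2},&\lambda|z|>1 .
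\end{cases}
\]
Both bounds are at most a multiple of
\[
\lambda^{k+\delta}\jb z^{\max\{k,1\}+\delta}\big(\jb{\lambda(x-z)}^{-1/2}+\jb{\lambda x}^{-1/2}\big).
\]
Integrate against $|f(z)|$, and use the Cauchy--Schwarz inequality and
\eqref{eq:weight}. This proves the second formula. For $K\in\cK_k$, subtract only the
Taylor polynomial of degree $k-1$, or nothing if $k=0$. The same bound then holds with
$\lambda^k$ in place of $\lambda^{k+\delta}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:log}]
Let $S=\lambda^{-2}(\chi G)(\lambda\,\cdot)*f$. Lemma~\ref{lem:wave} with $K=F-\chi G$
gives
\[
R_0f=S+\cW(\|P_f\|+\lambda^\delta).
\]
The function $G_1=(p\cdot\nabla-2)(\chi G)$ lies in $C_c^\infty$ and equals
$|p|^2/8\pi$ near $0$. By Lemma~\ref{lem:wave} again,
\begin{equation}\label{eq:dS}
\lambda\partial_\lambda S=\lambda^{-2}G_1(\lambda\,\cdot)*f=(P_f(D)G_1)(\lambda x)+\cW(\lambda^\delta).
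\end{equation}
Here $P_f(D)G_1$ has compact support and equals $-(P_f,1)/2\pi$ near $0$. Since $S$ is
bounded at $\lambda=1$, integrating \eqref{eq:dS} gives $|S|\lesssim1+|(P_f,1)|\ell$.

If $\lambda|x|\ge4$, only points with $\lambda|z|\ge1$ contribute to $[S]_\lambda$. So
\eqref{eq:basic} and \eqref{eq:weight} give $S=\cW(\lambda^\delta)$ there. With
$b=\chi(\lambda x/32)S$ we therefore have
\[
R_0f=b+\cW(\|P_f\|+\lambda^\delta),\qquad|b|\lesssim1+|(P_f,1)|\ell,\qquad
\lambda\partial_\lambda b=\cO(\|P_f\|+\lambda^\delta).
\]
The first two claims follow. If $P_f=0$, then $|\ell b|\lesssim\ell$ and
$\lambda\partial_\lambda(\ell b)=-b+\cO(\ell\lambda^\delta)=\cO(1)$, which is the third.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:osc}]
(i) For $N\le1$, both integrals are $O(\Lambda^2)=O(N/t)$. Let $N\ge1$, and put
$\lambda=\Lambda s$. The cosine integral is a sum of two terms
\[
\Lambda^2\int e^{i\Theta(s)}b(s)\,ds,\qquad\Theta=\pm Ns^2+\Lambda rs,
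\]
where $b$ is supported in $(\frac12,2)$ and
$\|b\|_{C^{1,\delta}}\lesssim\jb{\Lambda r}^{-1/2}$. At an exceptional scale,
$\jb{\Lambda r}\sim N$, and van der Corput's lemma gives the bound
$\Lambda^2N^{-1}=t^{-1}$. At any other scale, $|\Theta'|\sim N':=N+\Lambda|r|$, and we
take $\Theta/N'$ as the new variable. The Fourier transform of a compactly supported
$C^{1,\delta}$ function is $O(|\xi|^{-1-\delta})$. This gives
$\Lambda^2N^{-1-\delta}=t^{-1}N^{-\delta}$. The sine integral has the same form, with an
extra factor $N^{-1}s^{-2}$.

(ii) Each amplitude is a finite sum of terms as in (i), with $r=\pm|x|\pm|y|$, $r=0$ or
$r=\pm|x-y|$. Multiply the bounds in (i) by $\fm(\Lambda)$ and sum. The exceptional
scales are absent if $r=0$. Otherwise they contribute
$O(t^{-1}\sup_{t^{-1/2}\le\Lambda\lesssim\lambda_0}\fm(\Lambda))$, which is acceptable
in the stated cases.

(iii) The Dirichlet integral and (i) give $\cS[\chi_0]=\frac\pi{4t}+O(t^{-2})$. Write
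$\ell=\frac12\log t-\frac12\log(t\lambda^2)$ and expand $\ell^j$. By (i),
$\cS[\chi_0(\log(t\lambda^2))^k]=O(t^{-1})$ for each $k$. This proves the first claim.
For the second, the scales with $N\ge1$ contribute $O((\log t)^{-2})$ by (i). On the
other scales both multipliers are $1+O(t\lambda^2)$, and
$\int_0^{t^{-1/2}}\lambda^{-1}\ell^{-2}\,d\lambda=2/\log t$.
\end{proof}

\section{Examples and the critical decay rate}

\subsection{Radial potentials}
Let $V$ be radial and zero near the origin. Put $r=|x|=e^s$ and $w(s)=r^4V$. For
$u=r\,y(s)h_n(x/r)$ with $n\ge0$,
\[
r^3Hu=\big((L_n+w)y\big)h_n,\qquad L_n=\partial_s^4-2(n^2+1)\partial_s^2+(n^2-1)^2 .
\]
Also $\langle Hu,u\rangle=2\pi\int(L_n+w)y\cdot\bar y\,ds$. A solution of $(L_n+w)y=0$
gives a function $u$ that is smooth at the origin exactly when $y$ is a combination of
$e^{(n-1)s}$ and $e^{(n+1)s}$ for $s\ll0$. We call such a solution \emph{regular}.
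Negative modes are obtained by conjugation.

We use two classical tools for fourth-order equations; see \cite{Co,LN}. The first is
factorization. Fix $m\in\{0,2\}$ and a smooth real function $a(s)$ that equals $2m$ for
$s\ll0$ and is constant for $s\gg0$. Put
\[
b=\tfrac12(a'+a^2)-m^2-1,\qquad\mathcal L=\partial_s^2-a\partial_s+b .
\]
Direct multiplication gives
\begin{equation}\label{eq:factor}
\mathcal L^*\mathcal L=L_m+w,\qquad w:=b''+(ab)'+b^2-(m^2-1)^2 .
\end{equation}
For $s\ll0$ we have $w=0$ and $\mathcal L=(\partial_s-m+1)(\partial_s-m-1)$. So the
regular solutions in mode $m$ are exactly the solutions of $\mathcal Ly=0$. If
$a(s)=\alpha(\epsilon s)$ varies slowly, then
\begin{equation}\label{eq:slow}
w=(\tfrac12a^2-m^2-1)^2-(m^2-1)^2+O(\epsilon).
\end{equation}
For $n\ge3$, the operator $L_n-L_m$ is strictly positive. Integration by parts and
\eqref{eq:factor} therefore give the following fact.
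\begin{itemize}
\item[(P)] In a mode $n\ge3$, a regular solution that decays exponentially with its
derivatives as $s\to+\infty$ is zero.
\end{itemize}

The second tool is monotonicity. Let $c>0$ and $Q(s)\ge0$. Suppose that
$(\partial_s^2-c)^2y=Qy$, and put $z=y''-cy$. Then $y''=cy+z$ and $z''=cz+Qy$, which
gives the following.
\begin{itemize}
\item[(M)] If $y,z>0$ and $y',z'<0$ at some point, these inequalities persist to the
left of it, and $y\to+\infty$ as $s\to-\infty$.
\end{itemize}

\subsection{Proof of Theorem~\ref{thm:examples}(i)}
If $V\ge0$ and $V\not\equiv0$, Lemma~\ref{lem:zero}(iii) with $g=V\phi$ shows that
$\cE=\{0\}$. So $H$ is of type I. The potential $V=0$ is of type II. For type IV, take
$\phi=x_1g(|x|)$, where $g>0$ is smooth, equals $1$ near $0$, and equals $r^{-2}$ for
large $r$. Then $V=-\Delta^2\phi/\phi$ is radial and lies in $C_c^\infty$, and $\phi$ is
a $d$-wave resonance.

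For type III we use \eqref{eq:factor}, and we must exclude $d$-waves. By
Proposition~\ref{prop:states}, it suffices to do so in the modes $1$ and $3$. Mode $3$
is excluded by (P). In mode $1$, a $d$-wave is a multiple of a regular solution equal to
$e^{-2s}$ for $s\gg0$.

\emph{Condition {\rm(a)}.}
Take $m=0$, and let $a$ decrease slowly from $0$ to $-2$. For $s\gg0$ we have $w=0$ and
$\mathcal L=(\partial_s+1)^2$. So $\cE$ contains functions equal to $1$ and to $\log r$
for large $r$. By \eqref{eq:slow} we can arrange that $w\le4$. The equation in mode $1$
is $(\partial_s^2-2)^2y=(4-w)y$. By (M), the solution equal to $e^{-2s}$ for $s\gg0$ is
unbounded at $-\infty$, so it is not regular.

\emph{Condition {\rm(b)} without {\rm(a)}.}
Take $m=2$. Let $a$ be odd, equal to $4$ for $s\le-T-1$, and equal to $0$ on $[-T,T]$,
with a transition profile independent of $T$. Then $w$ is even, and $w=16$ on
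$[-T,T]$. For $s\gg0$ we have $w=0$ and $\mathcal L=(\partial_s+1)(\partial_s+3)$. So
$\cE$ contains functions equal to $h_2$ and to $r^{-2}h_2$ for large $r$, and (b) holds.

We claim that for all but countably many $T$, and for $n=0,1$, the solution in mode $n$
equal to $e^{-(n+1)s}$ for $s\gg0$ is not regular. For $n=1$ this excludes $d$-waves.
For $n=0$ it excludes (a), because the radial part of a solution tending to $1$ equals
$1$ for large $r$.

Let $X_-\subset\R^4$ be the plane of Cauchy data at $s=-T$ of the real regular solutions.
Let $X_+$ be its image under the reflection $s\mapsto-s$, a plane of data at $s=T$. The
data $y_+$ at $s=T$ of the solution in the claim lie in $X_+$. The planes $X_\pm$ and the
line $\R y_+$ do not depend on $T$. Let $A$ be the companion matrix of $L_n+16$. The
squares of its eigenvalues are $1\pm4i$ for $n=0$, and $2\pm i\sqrt{12}$ for $n=1$. So
its only nontrivial real invariant subspaces are its stable plane and its unstable
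plane.

Suppose that $e^{-2TA}y_+\in X_-$ for uncountably many $T$. By analyticity, $X_-$ then
contains $A^jy_+$ for every $j\ge0$. So $X_-$ is one of the two invariant planes, and it
contains $y_+$. The reflection exchanges these planes, so $X_+\cap X_-=\{0\}$. This
contradicts $y_+\ne0$ and proves the claim. \qed

\subsection{Proof of Theorem~\ref{thm:examples}(ii)}
Put $\gamma_1=-1-\nu$ and $\gamma_2=(10-\gamma_1^2)^{1/2}>\sqrt6$. Take $m=2$, and let
$a$ decrease slowly from $4$ to $\gamma_1+\gamma_2\in(0,2)$. By \eqref{eq:slow} we can
arrange that $w\le16$. For $s\gg0$,
\[
\mathcal L=(\partial_s-\gamma_1)(\partial_s-\gamma_2),\qquad
w=w_\infty:=(\gamma_1^2-1)(9-\gamma_1^2)\in(0,15).
\]
Thus $V=w_\infty r^{-4}$ for large $r$. There is a smooth solution $\phi$ of $H\phi=0$ in
mode $2$ that equals $r^{-\nu}h_2$ for large $r$. By \eqref{eq:factor}, $H\ge0$ in this
mode.

\emph{Step 1. $\cE_1=\{0\}$.}
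An angular component of a solution in $W_0$ can involve only characteristic roots
$\gamma$ of $L_n+w_\infty$ with $\operatorname{Re}\gamma\le-2$. For $n=0$ the roots
satisfy $|\gamma|^4=1+w_\infty<16$. For $n=1$ they satisfy
$\gamma^4-4\gamma^2+w_\infty=0$, which also forces $|\gamma|<2$. For $n\ge3$ use (P). For
$n=2$ the only possibility is $y=e^{-\gamma_2s}$ for $s\gg0$. This solution is not
regular, by (M) applied to $(\partial_s^2-5)^2y=(16-w)y$.

\emph{Step 2. Mode $2$ lies in the absolutely continuous subspace.}
By Agmon's theorem for short-range potentials \cite{Ag}, $H$ has no singular continuous
spectrum. In mode $2$ there is no eigenvalue in $(-\infty,0]$, by positivity and Step 1.
Let $\lambda>0$. The radial equation $Hu=\lambda^4u$ has a basis of solutions asymptotic
to $r^{-1/2}e^{\pm\lambda r}$ and $r^{-1/2}e^{\pm i\lambda r}$, and these asymptotics can
be differentiated \cite[Chapter 5]{CL}. So an $L^2$ solution is a multiple of the one
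asymptotic to $r^{-1/2}e^{-\lambda r}$. That solution satisfies the hypotheses of (M)
for large $s$, with $c=5$ and $Q=16-w+\lambda^4e^{4s}$. Hence $y$ is unbounded at
$-\infty$, which is impossible for an eigenfunction.

\emph{Step 3. The lower bound.}
Choose $g\in C_c^\infty$ in mode $2$ with $\langle g,\phi\rangle\ne0$. Put
$\phi_k=\chi(kx)\phi$ for small $k>0$. Then $H\phi_k$ is supported where
$|x|\sim k^{-1}$ and is $O(k^{4+\nu})$. So
$\langle(H+k^4)\phi_k,\phi_k\rangle\lesssim k^{2+2\nu}$. By the Cauchy--Schwarz
inequality in mode $2$,
\[
\langle(H+k^4)^{-1}g,g\rangle\ge\frac{|\langle g,\phi_k\rangle|^2}{\langle(H+k^4)\phi_k,\phi_k\rangle}
\gtrsim k^{-2-2\nu}.
\]
Since $\Pac g=g$, the left side equals both
\[
k^{-2}\int_0^\infty e^{-k^2t}\langle\Uc(t)g,g\rangle\,dt\qquad\text{and}\qquad
\int_0^\infty e^{-k^2t}\,t\,\langle\Us(t)g,g\rangle\,dt .
\]
If either matrix element were $o(t^{\nu-1})$, the corresponding expression would be
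$o(k^{-2-2\nu})$ as $k\to0$. This is a contradiction. \qed

\end{document}
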